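\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1}\par\nopagebreak}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Deciding the alternative for a singular elliptic equation]{Deciding the alternative\\ for an elliptic equation\\ with a singular first order divergence term}
\author{Claude}
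\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
\[
-(a(x)u')'=-(\phi(u))'-g'\quad\text{in }(0,L),\qquad u(0)=u(L)=0,
\]
where $\phi$ is continuous with values in $\re\cup\{+\infty\}$ and is infinite exactly at $0$. For $g\in L^2$, Giachetti, Mart\'inez-Aparicio, Murat and Petitta proved an alternative: a limit of solutions of regularized problems is either a weak solution or zero.

We first extend this alternative to $g\in L^1$ and determine which case occurs, with no further assumption on the data. The integration constants of the weak solutions fill a half-line $(-\infty,c^*]$, possibly empty. The truncations of $\phi$ select $c^*$, so that their solutions tend to zero only when no weak solution exists. Every smaller constant is selected by another regularization of $\phi$, with $g$ unchanged.

We then characterize the functions $\phi$ for which some $g\in L^m$ admits a solution and, for $\phi(s)=|s|^{-\gamma}$, the data $g$ which admit one.

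We finally show that the alternative is false in every dimension $N\geq2$, and we prove a substitute which holds line by line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\topic{Setting of the problem}

Let $a$ be a measurable function on $(0,L)$ with $0<\alpha\leq a\leq\beta$. Let $\phi:\re\to\re\cup\{+\infty\}$ be continuous and infinite exactly at the origin, the model being $\phi_\gamma(s)=|s|^{-\gamma}$ with $\gamma>0$. We are concerned with
\begin{equation}\label{pb}
\begin{cases}
-(a(x)u')'=-(\phi(u))'-g' &\text{in }(0,L),\\
u(0)=u(L)=0,
\end{cases}
\end{equation}
where the boundary condition forces $u$ to reach the singular value.

\topic{Weak solutions and their levels}

For $g\in L^1(0,L)$, a weak solution is a function $u\in W^{1,1}_0(0,L)$ with $\phi(u)\in L^1(0,L)$ which solves the equation in the sense of distributions. This means that $au'=\phi(u)+g+c$ for some constant $c$, which we call the \emph{level} of $u$.

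\topic{Earlier work}

Divergence terms with a finite continuous nonlinearity were treated in any dimension in \cite{BDGM}. For singular terms of order zero see the survey \cite{OP}.

Problem \eqref{pb} was introduced by Giachetti, Mart\'inez-Aparicio, Murat and Petitta in \cite{G1}, for $g\in L^2$ and for solutions with $u\in H^1_0$ and $\phi(u)\in L^2$. Their main theorem \cite[Theorem 3.4]{G1} is an alternative: if $\phi$ is replaced by finite approximations $\phi_n$, every limit of the corresponding solutions is either a weak solution or identically zero. The theorem does not say which case occurs. They show that there is no solution if $g$ is bounded from below, or if $\phi$ is integrable on neither side of $0$. When a solution exists, they produce both cases by perturbing $g$, and they leave open how to choose $\phi_n$ when the source terms are prescribed \cite[Section 8]{G1}.

They also prove \cite[Theorem 6.1]{G1} that one solution gives rise to a half-line of solutions, under four more assumptions: $\phi$ is integrable near $0$, bounded at infinity and non-increasing on $(0,+\infty)$, and $g$ is bounded from below on every interval $(0,L-\eta)$.

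In the sequel \cite{G2} the same authors define solutions for $g\in L^m$, $m\geq1$. They extend the non-existence results, and they construct solvable data in the model case. For a general $\phi$ they leave open whether the integrability of $|\phi|^{m-1}$ near $0$ characterizes the existence of such data \cite[Section 3]{G2}. Both papers point out that their method does not reach dimension $N>1$.

\topic{Which case of the alternative occurs}

Our main result (Theorem \ref{main} and Corollary \ref{decide} below) holds for every $g\in L^1(0,L)$ and every $\phi$ as above. Define the \emph{critical level}
\begin{equation}\label{cstar}
c^*=\sup\Big\{\essinf_{(0,L)}\big(aw'-\phi(w)-g\big)\ :\ w\in W^{1,1}(0,L),\ w(0)\geq0\geq w(L)\Big\}.
\end{equation}
Then $-\infty\leq c^*<+\infty$, and the following statements hold.
\begin{itemize}
\item There is a weak solution of level $c\in\re$ if and only if $c\leq c^*$. Thus the half-line of \cite[Theorem 6.1]{G1} requires none of the four assumptions above.
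\item If $\phi$ is approximated from below, for instance by truncation, the solutions tend to zero if and only if \eqref{pb} has no weak solution. Otherwise all their limits are weak solutions of level $c^*$.
\item Every level $c\leq c^*$, as well as the limit zero, is obtained from a suitable approximation of $\phi$, without changing $a$ or $g$.
\end{itemize}
The proofs rest on one estimate (Lemma \ref{convex}), which bounds every convex integral of $\phi(u)+c$ by the same integral of $-g$. It also extends the alternative to $L^1$ data and shows that the definitions of solution in \cite{G1,G2} all agree.

\topic{Existence and non-existence}

Section \ref{sec5} examines when $c^*$ is finite. Some $g\in L^m$ admits a solution if and only if $|\phi|^{m-1}$ is integrable on at least one side of $0$ (Theorem \ref{Lm}), which answers the question of \cite{G2}. For $\phi_\gamma$ we give a necessary and sufficient condition on $g$ in terms of inequalities of Hardy type (Theorem \ref{hardy}). It yields sharp thresholds: for $a\equiv1$, the datum $g=-K(L-x)^{-\gamma/(1+\gamma)}$ admits a solution if and only if $K\geq(1+\gamma)^{1/(1+\gamma)}\gamma^{-\gamma/(1+\gamma)}$.

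\topic{Higher dimensions}

Section \ref{sec6} deals with $-\dive(A\nabla u)=-\partial_1\phi(u)-\dive g$ in a bounded open subset of $\re^N$. The alternative is false for every $N\geq2$, even for truncations with $g$ fixed (Theorem \ref{counter}). It survives line by line: on almost every segment parallel to the $x_1$-axis, either the limit $u$ vanishes identically or $\phi(u)$ is integrable (Theorem \ref{lines}). For $N=2$ the equation holds on the lines of the second kind, up to a measure carried by $\{u=0\}$, and this measure can be non-zero. For $N\geq3$ the equation can fail even where $u$ is smooth and positive.

\topic{Concluding remarks}

In one dimension it is the level of the limit that we determine in general. The limit itself is determined under the monotonicity and lower bound assumptions of \cite[Theorem 6.1]{G1} (Corollary \ref{curve}); without them several solutions can share a level (Remark \ref{periodic}). In higher dimensions our positive results concern a singular field with a fixed direction, and for $N\geq3$ we do not identify the equation satisfied by the limit.

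\topic{Notation}

We write $s^\pm=\max\{\pm s,0\}$ and $T_k(s)=\max\{-k,\min\{s,k\}\}$. The norm of $L^m$ is $\|\cdot\|_m$, the indicator function of $E$ is $\one_E$, and $C^0(\re)$ is the space of real-valued continuous functions. Constants $C$ do not depend on $n$.

\section{Assumptions and definitions}

\subsection{Assumptions}

Up to the end of Section \ref{sec5} we always assume that $a$ is measurable and that
\begin{gather}
0<\alpha\leq a\leq\beta\ \text{ a.e. in }(0,L),\qquad g\in L^1(0,L),\label{ag}\\
\phi:\re\to\re\cup\{+\infty\}\ \text{ is continuous}.\label{cont}
\end{gather}
The next two hypotheses are made only when stated:
\begin{gather}
\phi(0)=+\infty,\label{sing}\\
\phi(s)<+\infty\quad\text{for every }s\neq0.\label{fin}
\end{gather}

\subsection{Weak solutions}

\begin{defin}\label{def}
A \emph{weak solution of level} $c\in\re$ of \eqref{pb} for the data $(a,g,\phi)$ is a function $u$ such that
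\begin{equation}\label{ode}
u\in W^{1,1}_0(0,L),\qquad\phi(u)\in L^1(0,L),\qquad au'=\phi(u)+g+c\ \text{ a.e. in }(0,L).
\end{equation}
\end{defin}

This is Definition 1 of \cite{G2}. Under \eqref{sing}, a weak solution is non-zero almost everywhere.

\begin{remark}\label{plus}
Assume \eqref{sing}, and set $\phi_+=\phi$ on $(0,+\infty)$ and $\phi_+=+\infty$ on $(-\infty,0]$. Then $\phi_+$ satisfies \eqref{cont} and \eqref{sing}. The weak solutions for $\phi_+$ are exactly the non-negative weak solutions for $\phi$. This is why we keep \eqref{fin} separate.
\end{remark}

\subsection{Approximations of $\phi$}

\begin{defin}
As in \cite{G1}, functions $\phi_n$ satisfying \eqref{cont} form a \emph{reasonable approximation} of $\phi$ if $\phi_n(s_n)\to\phi(s)$ whenever $s_n\to s$ in $\re$. We call the approximation \emph{regular} if $\phi_n\in C^0(\re)$ for every $n$. We say that it is \emph{from below} if, for all $R,\eps>0$, one has $\phi_n\leq\phi+\eps$ on $[-R,R]$ for $n$ large.
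\end{defin}

By compactness, a reasonable approximation is uniformly bounded from below on bounded sets, and it converges uniformly on compact subsets of $\{\phi<+\infty\}$. The sequences $\min\{\phi,n\}$, $T_n(\phi)$ and $\phi/(1+|\phi|/n)$, the last being equal to $n$ where $\phi=+\infty$, are regular reasonable approximations from below.

\section{A priori estimates and the alternative for integrable data}

\subsection{An estimate which depends neither on $\phi$ nor on the level}

\begin{lemma}[{\bf Convex estimate}]\label{convex}
Let $u$ be a weak solution of level $c$, and set $Y=\phi(u)+c$. For every convex function $\Theta:\re\to[0,+\infty)$,
\begin{equation}\label{est}
\int_0^L\Theta(Y)\,\frac{dx}{a}\leq\int_0^L\Theta(-g)\,\frac{dx}{a}.
\end{equation}
In particular, for $1\leq m<+\infty$,
\begin{equation}\label{estm}
\|Y\|_m\leq\frac\beta\alpha\|g\|_m,\qquad\|u'\|_m\leq\frac{2\beta}{\alpha^2}\|g\|_m.
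\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
We start from the cancellation behind \cite[Lemma 2.12]{G1}. Let $b\in C^0(\re)$ be bounded and have a limit at $+\infty$. Then $s\mapsto b(\phi(s)+c)$ is bounded and continuous on $\re$, so it has a $C^1$ primitive. Since $u(0)=u(L)$, the chain rule gives
\begin{equation}\label{cancel}
\int_0^Lb(Y)\,u'\,dx=0.
\end{equation}
If $\Theta$ is convex, Lipschitz and $C^1$, then by \eqref{ode}
\[
\Theta(-g)\geq\Theta(Y)+\Theta'(Y)(-g-Y)=\Theta(Y)-\Theta'(Y)\,au'.
\]
Dividing by $a$, integrating, and using \eqref{cancel} with $b=\Theta'$, we obtain \eqref{est}. Mollification removes the $C^1$ assumption. A general $\Theta$ is the increasing limit of the non-negative convex Lipschitz functions $t\mapsto\inf_r\{\Theta(r)+k|t-r|\}$, so \eqref{est} follows by monotone convergence. For \eqref{estm}, take $\Theta(t)=|t|^m$ and use $au'=Y+g$.
\end{proof}

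\begin{remark}
If $g\in L^m$, every weak solution satisfies $u\in W^{1,m}_0$ and $\phi(u)\in L^m$ by \eqref{estm}. Hence Definition \ref{def} is then equivalent to Definition $m$ of \cite{G2} and, for $m=2$, to the definition of \cite{G1}.
\end{remark}

\subsection{The alternative}

The following theorem extends \cite[Theorem 3.4]{G1} from $L^2$ to $L^1$.

\begin{theorem}[{\bf Alternative}]\label{alt}
Let $\alpha\leq a_n\leq\beta$ with $a_n\to a$ a.e., let $g_n\rightharpoonup g$ weakly in $L^1(0,L)$, and let $\phi_n$ be a reasonable approximation of $\phi$. Let $u_n$ be a weak solution of level $c_n$ for $(a_n,g_n,\phi_n)$.

Then $(c_n)$ is bounded from above, and $(u_n)$ is relatively compact in $C^0([0,L])$ and in the weak topology of $W^{1,1}_0(0,L)$. If $u_n\to u$ uniformly and $c_n\to c\in[-\infty,+\infty)$ along a subsequence, then
\begin{itemize}
\item either $c$ is finite, $u$ is a weak solution of level $c$ for $(a,g,\phi)$, and $\phi_n(u_n)\to\phi(u)$ strongly in $L^1$;
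\item or $c=-\infty$ and $\phi(u)\equiv+\infty$, which under \eqref{fin} implies $u\equiv0$.
\end{itemize}
If moreover \eqref{fin} holds and $g_n\to g$ strongly in $L^m$, $1\leq m<+\infty$, then in both cases $u_n\to u$ strongly in $W^{1,m}_0$.
\end{theorem}

\begin{proof}[\bf Proof]
\step{Step 1.} Set $Y_n=\phi_n(u_n)+c_n$. The sequence $(g_n)$ is equi-integrable by the Dunford--Pettis theorem. By \eqref{est} with $\Theta(t)=(|t|-k)^+$, so are $(Y_n)$ and $u_n'=(Y_n+g_n)/a_n$. The theorems of Ascoli and Dunford--Pettis give the compactness. Since $(u_n)$ is uniformly bounded, $\phi_n(u_n)\geq-C$. Hence $c_n\leq Y_n+C$, and integrating bounds $c_n$ from above.

\step{Step 2.} Along the subsequence, $\phi_n(u_n(x))\to\phi(u(x))$ for every $x$. If $c$ is finite, then $Y_n\to\phi(u)+c$ pointwise. Fatou's lemma gives $\phi(u)\in L^1$, and Vitali's theorem gives convergence in $L^1$. By equi-integrability and Egorov's theorem, $(Y_n+g_n)/a_n\rightharpoonup(\phi(u)+c+g)/a$ weakly in $L^1$. This proves \eqref{ode}.

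If $c=-\infty$, then $|Y_n|\to+\infty$ on the relatively open set $\{\phi(u)<+\infty\}$. By Fatou's lemma this set has measure zero, so it is empty.

\step{Step 3.} Let $g_n\to g$ in $L^m$. By \eqref{est} with $\Theta(t)=(|t|^m-k)^+$, the sequence $|u_n'|^m$ is equi-integrable. It is therefore enough to show that $u_n'\to u'$ in measure. For finite $c$ this follows from Step 2. If $u\equiv0$, then $u_n'\rightharpoonup0$ in $L^1$, and \eqref{cancel} gives
\[
\int_0^L\big(\arctan Y_n-\arctan(-g_n)\big)(Y_n+g_n)\frac{dx}{a_n}=\int_0^L\arctan(g_n)\,u_n'\,dx\to0 .
\]
Since $\arctan$ is strictly increasing and $Y_n$, $g_n$ are bounded in $L^1$, we get $Y_n+g_n\to0$ in measure.
\end{proof}

\subsection{The level of a regular problem}

\begin{lemma}[{\bf Comparison of levels}]\label{reg}
Let $f\in C^0(\re)$. There is a weak solution for $(a,g,f)$, and all such solutions have the same level, denoted by $\Lambda(f)$. If $w\in W^{1,1}(0,L)$ and $k\in\re$ satisfy
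\begin{equation}\label{super}
w(0)\geq0\geq w(L),\qquad aw'\geq f(w)+g+k\ \text{ a.e.},
\end{equation}
then $k\leq\Lambda(f)$. Moreover $|\Lambda(f_1)-\Lambda(f_2)|\leq\sup|f_1-f_2|$ for $f_1,f_2\in C^0(\re)$.
\end{lemma}

\begin{proof}[\bf Proof]
If $f$ is bounded and Lipschitz, the Cauchy problem $av'=f(v)+g+c$, $v(0)=0$, has a unique solution. Its value at $L$ is continuous in $c$ and tends to $\pm\infty$ as $c\to\pm\infty$, so it vanishes for some $c$. A general $f$ is a locally uniform limit of such functions. Theorem \ref{alt} then gives a solution, its second case being impossible.

Let $v$ be a solution of level $c$, and let $w$ satisfy \eqref{super} with $k>c$. The function $d=w-v$ satisfies
\[
ad'\geq f(w)-f(v)+k-c .
\]
The right-hand side is continuous, and it is positive at every zero of $d$. So $d$ is strictly increasing near each of its zeros. As $d(0)\geq0$, it follows that $d>0$ on some interval $(0,\delta)$, and that $d$ cannot have a first zero in $(0,L]$. Thus $d(L)>0$, a contradiction. Hence $k\leq c$.

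Taking for $w$ another solution proves that the level is unique. Taking $f=f_1$ and for $w$ a solution for $f_2$, and then exchanging the roles, proves the last assertion.
\end{proof}

\section{Deciding the alternative, and multiplicity}

\begin{theorem}[{\bf The critical level}]\label{main}
Assume \eqref{ag}--\eqref{sing}, and define $c^*$ by \eqref{cstar}. Then $c^*<+\infty$, and:
\begin{itemize}
\item[(i)] problem \eqref{pb} has a weak solution of level $c\in\re$ if and only if $c\leq c^*$;
\item[(ii)] $\Lambda(\phi_n)\to c^*$ for every regular reasonable approximation $\phi_n$ from below;
\item[(iii)] for every $c\in[-\infty,c^*]$ there is a regular reasonable approximation $\phi_n$ with $\Lambda(\phi_n)\to c$.
\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof]
\step{Step 1: proof of (ii).} A weak solution is admissible in \eqref{cstar}, so its level is at most $c^*$. By Theorem \ref{alt}, the sequence $\Lambda(\phi_n)$ is bounded from above, and each of its finite limit points is the level of a weak solution. Hence $\limsup\Lambda(\phi_n)\leq c^*$.

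Conversely, let $w$ be admissible in \eqref{cstar}, with essential infimum $k>-\infty$, and let $\eps>0$. Since $w$ is bounded, for $n$ large we have
\[
aw'\geq\phi(w)+g+k\geq\phi_n(w)+g+k-\eps .
\]
Lemma \ref{reg} gives $\Lambda(\phi_n)\geq k-\eps$. Therefore $\liminf\Lambda(\phi_n)\geq c^*$, which proves (ii). For $f_n=\min\{\phi,n\}$ the same argument works with $\eps=0$ and every $n$, so that
\begin{equation}\label{fn}
c^*\leq\Lambda(f_n)<+\infty\quad\text{for every }n.
\end{equation}

\step{Step 2: lowering the level.} Fix $n$ and set $\theta_n(s)=(1-n|s|)^+$. By Lemma \ref{reg}, the function $t\mapsto\Lambda(f_n+t\theta_n)$ is continuous on $[0,+\infty)$. We claim that it tends to $-\infty$ as $t\to+\infty$.

Let $v_t$ be a solution for $(a,g,f_n+t\theta_n)$. By \eqref{est}, the family $(v_t')$ is equi-integrable. So there is $\ell>0$, independent of $t$, such that $|v_t|\leq1/(2n)$ on $(0,\ell)$. On this interval $\theta_n(v_t)\geq1/2$, and the first estimate in \eqref{estm} gives
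\[
\ell\Big(\min_{[-1,1]}f_n+\frac t2+\Lambda(f_n+t\theta_n)\Big)\leq\frac\beta\alpha\|g\|_1 .
\]
This proves the claim.

\step{Step 3: proof of (iii) and (i).} Let $c\leq c^*$ be real. By \eqref{fn}, Step 2 and the intermediate value theorem, there is $t_n\geq0$ such that $\phi_n=f_n+t_n\theta_n$ satisfies $\Lambda(\phi_n)=c$. If $c=-\infty$, choose instead $t_n$ with $\Lambda(\phi_n)\leq-n$.

Whatever the size of $t_n$, the sequence $\phi_n$ is a reasonable approximation of $\phi$. Indeed $\phi_n=f_n$ outside $(-1/n,1/n)$, while $s_n\to0$ implies $\phi_n(s_n)\geq f_n(s_n)\to+\infty$. This proves (iii). For real $c\leq c^*$, Theorem \ref{alt} now yields a weak solution of level $c$. Together with the first sentence of Step 1, this proves (i).
\end{proof}

\begin{corollary}[{\bf Which case occurs}]\label{decide}
Assume \eqref{ag}--\eqref{fin}, with $g\in L^m(0,L)$ for some $1\leq m<+\infty$. Let $\phi_n$ be a regular reasonable approximation from below, and let $u_n$ be a weak solution for $(a,g,\phi_n)$.
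\begin{itemize}
\item If \eqref{pb} has no weak solution, then $u_n\to0$ strongly in $W^{1,m}_0$.
\item If \eqref{pb} has a weak solution, then $(u_n)$ is relatively compact in $W^{1,m}_0$, and all its limit points are weak solutions of level $c^*$.
\end{itemize}
In the second case there are uncountably many weak solutions. Together with $0$ they form a compact subset of $W^{1,m}_0$, and they tend to $0$ as their level tends to $-\infty$.
\end{corollary}

\begin{proof}[\bf Proof]
Combine Theorems \ref{main} and \ref{alt}. For the last sentence, apply Theorem \ref{alt} to the constant sequence of data $(a,g,\phi)$.
\end{proof}

\begin{remark}
Formula \eqref{cstar} is modelled on the sup-inf formulas for principal eigenvalues (see \cite{BNV}). It shows that solvability is a monotone property. Let $\phi$ and $\tilde\phi$ satisfy \eqref{cont}--\eqref{fin}, with $\tilde\phi\leq\phi+C$ near $0$, and let $\tilde g\in L^1$ satisfy $\tilde g\leq g+C$. If there is a weak solution for $(a,g,\phi)$, then there is one for $(a,\tilde g,\tilde\phi)$. In particular, bounded perturbations of $g$ and continuous perturbations of $\phi$ do not affect existence.
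\end{remark}

When $\phi$ is monotone we recover the curve of solutions of \cite[Theorem 6.1]{G1}, now with strong continuity, and we identify the limits completely.

\begin{corollary}[{\bf The monotone case}]\label{curve}
Under the assumptions of Corollary \ref{decide}, suppose that $\phi$ is non-increasing on $(0,+\infty)$ and that the critical level $c^+$ of $\phi_+$ is finite. Then there is exactly one non-negative weak solution $U(c)$ of each level $c\leq c^+$, and none of higher level. The map $U$ is non-decreasing, and it is continuous into $W^{1,m}_0$.

If $g$ is bounded from below on every $(0,L-\eta)$, then all weak solutions are positive in $(0,L)$, so that $c^+=c^*$. In this case the whole sequence $u_n$ converges to the largest solution $U(c^*)$, and every weak solution is the limit of solutions for $(a,g,\tilde\phi_n)$ for some regular reasonable approximation $\tilde\phi_n$.
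\end{corollary}

\begin{proof}[\bf Proof]
Existence follows from Theorem \ref{main} and Remark \ref{plus}. If $v_1,v_2$ are non-negative solutions of levels $c_1\leq c_2$, then $(v_1-v_2)'\leq0$ a.e. on $\{v_1>v_2\}$. Hence $(v_1-v_2)^+\equiv0$, which gives uniqueness and monotonicity. Continuity follows from uniqueness and Theorem \ref{alt}.

Under the assumption on $g$, equation \eqref{ode} shows, as in \cite[Lemma 4.3]{G1}, that a weak solution is strictly increasing near each of its zeros in $[0,L)$. As in the proof of Lemma \ref{reg}, it is then positive in $(0,L)$. So there is one solution of each level $c\leq c^*$, and we conclude by Theorem \ref{main} (ii), (iii) and Theorem \ref{alt}.
\end{proof}

\section{Existence and non-existence results}\label{sec5}

\subsection{General nonlinearities}

\begin{theorem}[{\bf Data in $L^m$}]\label{Lm}
Assume \eqref{ag}--\eqref{fin}, and let $1\leq m<+\infty$. There exists $g\in L^m(0,L)$ for which \eqref{pb} has a weak solution if and only if
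\begin{equation}\label{oneside}
\int_0^1|\phi|^{m-1}ds<+\infty\qquad\text{or}\qquad\int_{-1}^0|\phi|^{m-1}ds<+\infty.
\end{equation}
If \eqref{oneside} fails, there is no weak solution for any $g\in L^1$ with $g^-\in L^m$.
\end{theorem}

The non-existence of solutions with $u\in W^{1,m}_0$ and $\phi(u)\in L^m$ when \eqref{oneside} fails is proved in \cite{G2}. The construction below follows the one used for $m=2$ in \cite[Theorem 7.5]{G1}.

\begin{proof}[\bf Proof]
Suppose that the first integral is finite. Choose $\delta>0$ with $\phi\geq1$ on $[0,\delta]$ and $\ell=\int_0^\delta ds/\phi\leq L/2$. Let $w:[0,\ell]\to[0,\delta]$ be the inverse of $s\mapsto\int_0^sdr/\phi(r)$. Then $w'=\phi(w)$ and $\int_0^\ell\phi(w)^mdx=\int_0^\delta\phi^{m-1}ds$. So $u(x)=w(\min\{x,L-x,\ell\})$ satisfies $u\in W^{1,m}_0$ and $\phi(u)\in L^m$. It is a weak solution for $g=au'-\phi(u)\in L^m$. If the second integral is finite, construct $-u$ in the same way from $s\mapsto\phi(-s)$.

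Conversely, let $u$ be a weak solution with $g^-\in L^m$. The function $\phi(u)$ is bounded from below, so \eqref{est} with $\Theta(t)=(t^+)^m$ gives $\phi(u)\in L^m$. Also $au'\geq-C-g^-$, so $(u')^-\in L^m$. Since $u\not\equiv0$, there are $x_1<x_2$ such that $u(x_2)<u(x_1)$ and one of these two values is $0$. For every $k>0$,
\[
\int_{u(x_2)}^{u(x_1)}T_k(|\phi|)^{m-1}ds=-\int_{x_1}^{x_2}T_k(|\phi(u)|)^{m-1}u'\,dx\leq\|\phi(u)\|_m^{m-1}\|(u')^-\|_m .
\]
Letting $k\to+\infty$ gives \eqref{oneside}.
\end{proof}

\subsection{A necessary and sufficient condition in the model case}

In the rest of this section $\phi=\phi_\gamma$ with $\gamma>0$, and $a\equiv1$. The change of variable $x\mapsto\int_0^xdt/a(t)$ reduces a general $a$ to this case. Set $\lambda=1/(1+\gamma)$ and $k_\gamma=(1+\gamma)\gamma^{\lambda-1}$, so that
\begin{equation}\label{leg}
\inf_{s>0}\,(s^{-\gamma}+bs)=k_\gamma b^{1-\lambda}\qquad\text{for }b\geq0.
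\end{equation}
For $b>0$ the infimum is attained where $b=\gamma s^{-\gamma-1}$. For an open interval $J\subset(0,L)$, define
\[
c^\pm(J)=\inf_\rho\ \frac{-\int_J\big(g\rho+k_\gamma\,\rho^\lambda|\rho'|^{1-\lambda}\big)\,dx}{\int_J\rho\,dx},
\]
where $\rho$ ranges over the positive Lipschitz functions on $\overline J$ with $\pm\rho'\geq0$.

\begin{theorem}[{\bf Criterion of Hardy type}]\label{hardy}
The problem posed on $J$ has a weak solution of level $c$ with $\pm u\geq0$ if and only if $c\leq c^\pm(J)$.

Problem \eqref{pb} has a weak solution of level $c$ if and only if $(0,L)$ is, up to a null set, a finite or countable disjoint union of open intervals $J$ with $c\leq\max\{c^+(J),c^-(J)\}$.
\end{theorem}

\begin{proof}[\bf Proof]
\step{Step 1.} The change $u(x)\mapsto-u(-x)$, $g(x)\mapsto g(-x)$ preserves the equation and the level, so it suffices to consider $u\geq0$. For such a solution and an admissible $\rho$, formula \eqref{leg} with $b=\rho'/\rho$ gives
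\begin{equation}\label{test}
0=\int_J(\rho u)'=\int_J\rho\Big(u^{-\gamma}+\frac{\rho'}\rho u+g+c\Big)\geq\int_J\Big(k_\gamma\rho^\lambda(\rho')^{1-\lambda}+(g+c)\rho\Big).
\end{equation}
Hence $c\leq c^+(J)$.

\step{Step 2.} Let $\phi_n(s)=s^{-\gamma}$ for $s\geq1/n$, continued by its tangent line for $s<1/n$. This is a regular reasonable approximation of $\phi_+$ from below. Let $u_n$ be a solution on $J$ for $\phi_n$, and set $b=-\phi_n'(u_n)>0$. Then $\phi_n(u_n)+bu_n=k_\gamma b^{1-\lambda}$. If $\rho>0$ solves $\rho'=b\rho$, the computation \eqref{test} for $u_n$ becomes an equality. Therefore $\Lambda(\phi_n)\geq c^+(J)$. By Theorem \ref{main} (ii), the critical level of $\phi_+$ on $J$ is at least $c^+(J)$. The first assertion now follows from Theorem \ref{main} (i).

\step{Step 3.} If $u$ is a weak solution of level $c$, the components of $\{u\neq0\}$ have the required property. Conversely, given the intervals, choose on each a solution $u_J$ of level $c$ and extend it by zero. By \eqref{estm},
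\[
\sum_J\|u_J'\|_1\leq2\|g\|_1,\qquad\sum_J\|\phi(u_J)+c\|_{L^1(J)}\leq\|g\|_1 .
\]
So $u=\sum_Ju_J$ satisfies \eqref{ode}.
\end{proof}

\subsection{The sharp threshold}

Set $\kappa_\gamma=k_\gamma\lambda^{-\lambda}$.

\begin{theorem}[{\bf Threshold}]\label{thr}
\textup{(i)} If $-\int_{L-t}^Lg\,dx\geq\kappa_\gamma t^\lambda$ for all small $t>0$, then \eqref{pb} has a non-negative weak solution.

\textup{(ii)} If \eqref{pb} has a weak solution, there is $x_0\in[0,L]$ such that
\[
\limsup_{t\to0^+}\ t^{-\lambda}\int_{I_t}(-g)\,dx\geq\kappa_\gamma,
\]
either for $I_t=(x_0-t,x_0)$ or for $I_t=(x_0,x_0+t)$.

In particular, $g=-K(L-x)^{\lambda-1}$ admits a weak solution if and only if $K\geq\lambda\kappa_\gamma$.
\end{theorem}

\begin{remark}
For $\gamma=1$, the function $\sqrt2\,u$ solves the real Loewner equation, and $\sqrt2\,\kappa_1=4$ is the constant found by Lind \cite{Li}. For that exponent, conditions of this kind are due to Lind and to Zhang and Zinsmeister \cite{ZZ}, and Theorem \ref{thr} is their analogue for every $\gamma$.
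\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{thr}]
\step{Step 1: proof of (i).} Let $\Gamma(t)=-\int_{L-t}^Lg$, and assume that $\Gamma(t)\geq\kappa_\gamma t^\lambda$ for $t\leq t_0$. By \eqref{leg} there is $s_0>0$ with $s_0^{-\gamma}+\lambda s_0=\lambda\kappa_\gamma$. For $0\leq t\leq t_0$ put
\[
w(L-t)=\Gamma(t)-(\kappa_\gamma-s_0)t^\lambda\geq s_0t^\lambda .
\]
Since $\gamma\lambda=1-\lambda$, we have $w'=g+s_0^{-\gamma}t^{\lambda-1}\geq g+w^{-\gamma}$ on $(L-t_0,L)$.

Let $\eps=w(L-t_0)>0$, and choose $\tilde g\in L^\infty$ with $\|g-\tilde g\|_1<\eps/2$. For $x\leq L-t_0$ put $w(x)=\eps-\int_x^{L-t_0}(g-\tilde g)$. There $w\geq\eps/2$, and $w'-w^{-\gamma}-g$ is bounded. So $w$ shows that the critical level of $\phi_+$ is finite, and Theorem \ref{main} applies.

\step{Step 2: proof of (ii).} By symmetry we may assume that $u>0$ on a component $J=(x_0-\ell,x_0)$ of $\{u\neq0\}$. Set $\Gamma(t)=-\int_{x_0-t}^{x_0}g$. Use $\rho(x_0-t)=\max\{t,\eps\}^{-\lambda}$ in \eqref{test} and integrate the term in $g$ by parts. This gives
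\[
\lambda\kappa_\gamma\log\frac\ell\eps\leq\lambda\int_\eps^\ell\frac{\Gamma(t)}{t^\lambda}\,\frac{dt}t+C,
\]
with $C$ independent of $\eps\in(0,\ell)$. Letting $\eps\to0$ proves (ii).
\end{proof}

\begin{remark}\label{periodic}
Let $L=2\ell$ and $g(x)=-\lambda\kappa_\gamma\operatorname{dist}(x,\ell\mathbb Z)^{\lambda-1}$. Theorem \ref{thr} gives a non-negative solution $v$ on $(0,\ell)$, and $-v(\ell-x)$ is another solution of the same level. Gluing them gives four solutions of that level on $(0,L)$, two of which are not $\ell$-periodic.

If $\phi_n$ is locally Lipschitz, the solution for $(1,g,\phi_n)$ is unique, by Lemma \ref{reg} and uniqueness for the Cauchy problem. It is therefore the periodic extension of the solution on $(0,\ell)$. So, with $g$ fixed, such approximations cannot reach every weak solution.
\end{remark}

\section{The $N$-dimensional problem}\label{sec6}

\subsection{An alternative along lines}

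Let $\Omega\subset\re^N$ be bounded and open, with $N\geq2$, and write $x=(x_1,x')$. Let $A$ be a bounded measurable matrix with $A\xi\cdot\xi\geq\alpha|\xi|^2$, and let $\phi$ satisfy \eqref{cont}--\eqref{fin}. We consider
\begin{equation}\label{pbN}
-\dive(A\nabla u)=-\partial_1\phi(u)-\dive g\ \text{ in }\Omega,\qquad u\in H^1_0(\Omega),
\end{equation}
and approximations such that
\begin{equation}\label{hypN}
\begin{cases}
g_n\rightharpoonup g\ \text{ weakly in }L^2(\Omega)^N,\\
\phi_n\in C^0(\re)\cap L^\infty(\re)\ \text{ is a reasonable approximation of }\phi,\quad\phi_n\geq0 .
\end{cases}
\end{equation}
Any uniform lower bound on $\phi_n$ would do, since adding a constant does not change the equation. By Schauder's theorem there is $u_n\in H^1_0(\Omega)$ such that
\begin{equation}\label{weakN}
\int_\Omega\phi_n(u_n)\,\partial_1z=\int_\Omega(A\nabla u_n-g_n)\cdot\nabla z\qquad\text{for all }z\in H^1_0(\Omega).
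\end{equation}
The left-hand side vanishes for $z=u_n$, so $(u_n)$ is bounded in $H^1_0(\Omega)$. Hence
\begin{equation}\label{dual}
\Big|\int_\Omega\phi_n(u_n)\,\partial_1z\Big|\leq C\|\nabla z\|_2\qquad\text{for all }z\in H^1_0(\Omega).
\end{equation}
Passing to a subsequence, we assume that $u_n\to u$ weakly in $H^1_0(\Omega)$ and almost everywhere.

\begin{theorem}[{\bf Alternative along lines}]\label{lines}
Let $J$ be an open interval and $B\subset\re^{N-1}$ an open ball, with $J\times B\subset\Omega$.
\begin{itemize}
\item[(i)] For a.e. $x'\in B$, either $u(\cdot,x')=0$ a.e. in $J$, or $\phi(u(\cdot,x'))\in L^1(J)$.
\item[(ii)] If $\int_0^1\phi=+\infty$, then $u\leq0$ in $\Omega$. If $\int_{-1}^0\phi=+\infty$, then $u\geq0$ in $\Omega$.
\item[(iii)] Let $N=2$, and take a Borel representative of $u$ which is continuous in $x_2$ for a.e. $x_1$. Then $B_u=\{x_2\in B:\|u(\cdot,x_2)\|_{L^2(J)}>0\}$ is open, $\phi(u)\in L^1_{\rm loc}(J\times B_u)$, and there is a Radon measure $\mu\geq0$ on $J\times B_u$, carried by $\{u=0\}$, such that
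\[
-\dive(A\nabla u)=-\partial_1\big(\phi(u)+\mu\big)-\dive g\quad\text{in }\mathcal D'(J\times B_u).
\]
\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof]
Throughout, $\sigma\in C^1_c(\re\setminus\{0\})$ is non-negative. The functions $\phi_n\sigma$ are then uniformly bounded, and $\sigma(u_n)$ is bounded in $H^1_0(\Omega)$.

\step{Step 1: proof of (i).} Let $0\leq\chi\in C^\infty_c(B)$, let $t_0=\inf J$, and set
\[
M_n(x')=\frac1{|J|}\int_J\sigma(u_n(t,x'))\,dt,\qquad z_n(x)=\chi(x')\int_{t_0}^{x_1}\big(M_n(x')-\sigma(u_n(t,x'))\big)\,dt .
\]
The sequence $(z_n)$ is bounded in $H^1_0(J\times B)$. Using it in \eqref{dual} gives
\begin{equation}\label{key}
\int_{J\times B}\phi_n(u_n)M_n\chi\leq\int_{J\times B}\phi_n(u_n)\sigma(u_n)\chi+C\leq C .
\end{equation}
Define $M$ from $u$ in the same way, so that $M_n\to M$ a.e. By Fatou's lemma, $\phi(u(\cdot,x'))\in L^1(J)$ for a.e. $x'$ such that $M(x')\chi(x')>0$. Let $\sigma$ and $\chi$ run through countable families whose positivity sets cover $\re\setminus\{0\}$ and $B$. This proves (i).

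\step{Step 2: proof of (ii).} Let $\sigma$ be supported in $[\delta,+\infty)$, with $0<\delta<1$. Extend $u_n$ by zero, and set
\[
S(s)=T_1(s^+),\qquad\Psi_n(s)=\int_0^{S(s)}\phi_n(r)\,dr,\qquad\zeta_n(x)=\int_{-\infty}^{x_1}\sigma(u_n(t,x'))\,dt .
\]
The sequence $(\zeta_n)$ is bounded in $H^1(\Omega)\cap L^\infty(\Omega)$, so $z_n=S(u_n)\zeta_n$ is bounded in $H^1_0(\Omega)$. Since $\phi_n(u_n)\partial_1S(u_n)=\partial_1\Psi_n(u_n)$, an integration by parts gives
\[
\int_\Omega\phi_n(u_n)\partial_1z_n=\int_\Omega\phi_n(u_n)S(u_n)\sigma(u_n)-\int_\Omega\Psi_n(u_n)\sigma(u_n).
\]
By \eqref{dual}, it follows that $\int_0^\delta\phi_n\cdot\int_\Omega\sigma(u_n)\leq C$. If $\int_0^1\phi=+\infty$, the first factor tends to $+\infty$ by Fatou's lemma, so $\int_\Omega\sigma(u)=0$. As $\sigma$ is arbitrary, $u\leq0$. The other assertion is proved in the same way, with $S(s)=-T_1(s^-)$.

\step{Step 3: the equation when $N=2$.} Let $X=L^2(J;C^0(\overline B))$. The one-dimensional inequality $\sup_B|v|^2\leq C\|v\|_{L^2(B)}\|v\|_{H^1(B)}$ and Rellich's theorem show that $u\in X$ and $u_n\to u$ in $X$. So $B_u$ is open, $M$ is continuous, and $M_n\to M$ uniformly. For each point of $B_u$ one can choose $\sigma$ so that $M>0$ at that point. By \eqref{key}, $\phi_n(u_n)$ is therefore bounded in $L^1(J\times K)$ for every compact $K\subset B_u$.

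A subsequence of $\phi_n(u_n)$ converges weakly to a Radon measure $\nu$ on $J\times B_u$. By Fatou's lemma, $\phi(u)$ is locally integrable and $\mu=\nu-\phi(u)\,dx\geq0$. Passing to the limit in \eqref{weakN} gives the equation.

\step{Step 4: $\mu$ is carried by $\{u=0\}$.} Let $0\leq\chi\in C_c^\infty(B_u)$ and $W_n(x_1)=\int_B\phi_n(u_n)\chi\,dx_2$. The sequence $(W_n)$ is bounded in $L^1(J)$. Using products $\xi(x_1)\chi(x_2)$ in \eqref{dual} shows that $(W_n')$ is bounded in $H^{-1}(J)$. Hence $(W_n)$ is bounded in $L^2(J)$, and the $x_1$-marginal of $\chi\nu$ has a density in $L^2(J)$.

The functionals $v\mapsto\int\phi_n(u_n)\chi v$ and $v\mapsto\int\chi v\,d\nu$ are thus uniformly bounded on $X$. The former converge to the latter on the dense subspace $C^0_c(J;C^0(\overline B))$, hence on $X$. Since $\sigma(u_n)\to\sigma(u)$ in $X$,
\[
\int\chi\sigma(u)\,d\nu=\lim_n\int\chi\,\phi_n(u_n)\sigma(u_n)\,dx=\int\chi\,\phi(u)\sigma(u)\,dx,
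\]
the last equality by dominated convergence. So $\int\chi\sigma(u)\,d\mu=0$ for all $\chi$ and $\sigma$, which means that $\mu(\{u\neq0\})=0$.
\end{proof}

\subsection{Three counterexamples}

The next theorem shows that different lines can fall into different cases, that $\mu$ cannot be dropped, and that Theorem \ref{lines} (iii) does not extend to $N\geq3$.

\begin{theorem}[{\bf Failure of the alternative}]\label{counter}
Let $\Omega=(-1,1)^N$, $A=I$, and $\phi=\phi_\gamma$ with $0<\gamma<1$.
\begin{itemize}
\item[(a)] Let $N\geq2$ and $\phi_n=T_n(\phi)$. There is $g\in L^2(\Omega)^N$ such that, for $g_n=g$, every limit $u$ is positive and solves the equation in $\Omega\cap\{|x'|<1/2\}$, and vanishes in the rest of $\Omega$.
\item[(b)] Let $N\geq2$ and $\phi_n=T_n(\phi)$. There are $g_n\to g$ strongly in $L^2$ and solutions $u_n\to u$ strongly in $H^1_0$ such that $\phi(u)\in L^2(\Omega)$ and $u$ vanishes identically on no line parallel to the $x_1$-axis, but $u$ does not solve \eqref{pbN} in $\mathcal D'(\Omega)$.
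\item[(c)] Let $N\geq3$. There are $g_n,\phi_n$ satisfying \eqref{hypN} and solutions $u_n\rightharpoonup u$ such that $u$ is smooth and positive in $\Omega$ and $\phi(u)\in L^2(\Omega)$, but $u$ does not solve \eqref{pbN} in $\mathcal D'(\Omega)$.
\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof]
Fix $q$ with $1/2<q<1/(2\gamma)$, and set $P(x)=\prod_{i=1}^N(1-x_i^2)^q$. Then $P\in H^1_0(\Omega)$ and $\phi(P)\in L^2(\Omega)$.

\step{Step 1: a lower bound for (a).} Let $D=\Omega\cap\{|x'|<1/2\}$. In $D$ define
\[
v(x)=(1-x_1^2)^q\big(\tfrac14-|x'|^2\big)^q,\qquad W(x)=\phi\big(v(x_1^+,x')\big),
\]
and set $v=W=0$ outside $D$. Then $v\in H^1_0(\Omega)$, $\phi(v)\in L^2(D)$ and $W\in L^2(\Omega)$. Take $g=\nabla v-We_1$, which vanishes outside $D$.

The function $W-\phi_n(v)$ is non-decreasing in $x_1$. Indeed it is constant outside $D$. In $D$ it is continuous, it equals $(\phi(v)-n)^+$ for $x_1\geq0$, and for $x_1\leq0$ the function $W$ is independent of $x_1$ while $v$ increases. So \eqref{weakN} gives, for $0\leq z\in H^1_0(\Omega)$,
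\[
\int_\Omega\nabla(v-u_n)\cdot\nabla z=\int_\Omega(W-\phi_n(u_n))\partial_1z\leq\int_\Omega(\phi_n(v)-\phi_n(u_n))\partial_1z .
\]
We use the classical test function $z=T_\eps((v-u_n)^+)$ (see \cite{BGM}). Since $\phi_n$ is Lipschitz, we get $\|\nabla z\|_2^2\leq C_n\eps^2|\{0<v-u_n<\eps\}|$, with $C_n$ independent of $\eps$. By Poincar\'e's inequality, $|\{v-u_n\geq\eps\}|\to0$ as $\eps\to0$. Thus $u_n\geq v$.

In $D$ we therefore have $u\geq v>0$ and $0\leq\phi_n(u_n)\leq\phi(v)$. The equation passes to the limit in $D$ by dominated convergence.

\step{Step 2: end of the proof of (a).} Let $0\leq\chi\in C_c^\infty((-1,1)^{N-1})$ be supported in $\{|x'|>1/2\}$. Define the functions of $x_1$
\[
F=\int u_n\chi\,dx',\qquad E=\int(n-\phi_n(u_n))\chi\,dx',\qquad R=\int\nabla_{x'}u_n\cdot\nabla\chi\,dx' .
\]
Both $F$ and $E$ are non-negative and belong to $H^1_0(-1,1)$, because $u_n\geq0$ and $n-\phi_n$ is a non-negative Lipschitz function vanishing at $0$. Moreover $\|R\|_1\leq C$.

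Using $\xi(x_1)\chi(x')$ in \eqref{weakN} gives $(F'+E)'=R$. Hence $F\in C^1([-1,1])$, and $F'(1)\leq0$ since $F\geq0=F(1)$. As $E(1)=0$, we obtain $F'+E\leq\|R\|_1$ on $(-1,1)$. Integrating,
\[
\int_\Omega(n-\phi_n(u_n))\chi\leq C .
\]
At almost every point where $u\neq0$ we have $n-\phi_n(u_n)\to+\infty$. By Fatou's lemma, $u=0$ a.e. on $\{\chi>0\}$. This proves (a).

\step{Step 3: proof of (b).} For $n\geq4$ set
\[
d_n=\big(|x_2|-x_1^+/n\big)^++x_1^-,\qquad u_n=Pd_n^{\,q},\qquad u=P\,(|x_2|+x_1^-)^q,
\]
and $w_n=\phi_n(u_n)\one_{\{d_n>0\}}$. Since $q>1/2$ and $q\gamma<1/2$, the sequences $(\nabla u_n)$ and $(w_n)$ are bounded in $L^p$ for some $p>2$. They converge a.e., and hence in $L^2$, to $\nabla u$ and $\phi(u)$.

We have $\phi_n(u_n)=w_n+n\one_{\{d_n=0\}}$, where $\{d_n=0\}$ is the wedge $\{|x_2|\leq x_1/n\}$. With $h_n=\sgn(x_2)\one_{\{x_1>0,\,d_n>0\}}$,
\[
\partial_1\big(n\one_{\{d_n=0\}}\big)=\partial_2h_n\quad\text{in }\mathcal D'(\Omega).
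\]
Indeed, applied to a test function $z$, both sides give the integral of $z(s,s/n,\dots)+z(s,-s/n,\dots)$ over $s\in(0,1)$ and the remaining variables. So $u_n$ solves \eqref{weakN} with
\[
g_n=\nabla u_n-w_ne_1-h_ne_2\ \longrightarrow\ g=\nabla u-\phi(u)e_1-\sgn(x_2)\one_{\{x_1>0\}}e_2\quad\text{in }L^2 .
\]
But $\dive(\nabla u-\phi(u)e_1-g)$ is twice the surface measure on $\{x_1>0,\ x_2=0\}$, so $u$ is not a solution. Finally, $u>0$ in $\Omega\cap\{x_1<0\}$.

\step{Step 4: thin tubes for (c).} We use holes of critical size, as in Cioranescu and Murat \cite{CM}, in the variable $y=(x_2,x_3)$. Let $r_k=e^{-k}/2$. Let $Z_0\geq0$ be smooth and radial, with integral $1$ and support in $\{1/4<|y|<1/2\}$. On the cell $(-1/2,1/2)^2$ define
\[
V_k=\min\Big\{1,\frac1k\Big(\log\frac{|y|}{r_k}\Big)^+\Big\},\qquad Z_k=e^{2k}Z_0(e^ky),\qquad H_k=\frac y{2\pi|y|^2}\int_{|\eta|<|y|}(Z_k-Z_0)\,d\eta,
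\]
and extend these functions and $Z_0$ periodically. Then $V_kZ_k=0$ and $Z_k=Z_0+\dive H_k$. On the cell,
\[
V_k\to1\text{ a.e.},\qquad\|\nabla V_k\|_2^2=2\pi/k,\qquad\|H_k\|_2^2\leq k+1,\qquad\|H_k\|_1\leq1 .
\]
Put $v_k(x)=V_k(\sqrt k\,y)$ and $\zeta_k(x)=Z_k(\sqrt k\,y)$. Then $v_k\to1$ weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. Moreover $\zeta_k$ is the sum of $Z_0(\sqrt k\,y)$ and of the divergence of $k^{-1/2}H_k(\sqrt k\,y)$. The first term tends to $1$ weakly in $L^2(\Omega)$, and the field tends to $0$ weakly in $L^2(\Omega)$. Hence
\begin{equation}\label{tubes}
\varphi\zeta_k\rightharpoonup\varphi\ \text{ weakly in }H^{-1}(\Omega)\quad\text{for every }\varphi\in C_c^\infty(\Omega).
\end{equation}

\step{Step 5: end of the proof of (c).} Fix $0\leq\theta\in C_c^\infty(\Omega)$ with $\theta\not\equiv0$, and let $\delta_n=n^{-1/\gamma}$. First choose $k=k(n)\geq n$ such that $\|T_n(\phi(Pv_k))-T_n(\phi(P))\|_2\leq1/n$. Then choose $\eps_n>0$ such that $\eps_n\theta\zeta_k\leq\delta_n$ and $\|\eps_n\theta\zeta_k\|_{H^1}\leq1/n$. Let $b_n\geq0$ be continuous, with $b_n(s)=s^-$ for $s\geq-\delta_n$ and $b_n(s)=0$ for $s\leq-2\delta_n$. Set
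\[
\phi_n=T_n(\phi)+b_n/\eps_n,\qquad u_n=Pv_k-\eps_n\theta\zeta_k .
\]
Then $\phi_n$ satisfies \eqref{hypN}, and $u_n\rightharpoonup P$ in $H^1_0(\Omega)$. Since $v_k\zeta_k=0$ and $T_n(\phi)=n$ on $[-\delta_n,\delta_n]$,
\[
\phi_n(u_n)=T_n(\phi(Pv_k))+\theta\zeta_k .
\]
The function $\zeta_k$ does not depend on $x_1$, so \eqref{tubes} with $\varphi=\partial_1\theta$ gives
\[
G_n:=-\Delta u_n+\partial_1\phi_n(u_n)\ \rightharpoonup\ -\Delta P+\partial_1\phi(P)+\partial_1\theta\quad\text{weakly in }H^{-1}(\Omega).
\]
Let $g_n=\nabla(-\Delta)^{-1}G_n$, where $(-\Delta)^{-1}$ is taken with Dirichlet conditions. Then $u_n$ solves \eqref{weakN}, and $g_n$ converges weakly in $L^2$ to some $g$ with $-\dive g=-\Delta P+\partial_1\phi(P)+\partial_1\theta$. As $\partial_1\theta\not\equiv0$, the limit $u=P$ does not solve \eqref{pbN}.
\end{proof}

\end{document}
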